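# Eta coefficients with spectral boundary conditions: the fourth coefficient and the residue at zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilkey, Kirsten and Park computed the coefficients $a_n^\eta$ of $\operatorname{Tr}(fPe^{-tP^2})$ under spectral boundary conditions for $n\le3$ and $n<m=\dim M$. We compute $a_4^\eta$ and correct their formula for $a_3^\eta$. We also compute the critical coefficient $a_m^\eta$ for $f=1$, in every dimension and for every self-adjoint well-posed pseudodifferential boundary condition. It is a Wodzicki residue on the boundary, and it can be nonzero even for the classical Atiyah–Patodi–Singer (APS) condition.

## 1. Results

### Setting

We use the conventions of [GKP]. Let $M$ be a compact Riemannian manifold of dimension $m=d+1\ge2$ with boundary $Y$. Let $e_m$ be the inward normal and $L$ the second fundamental form, so that $L_{ab}=\delta_{ab}$ on the unit ball.

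Let $P=\gamma_i\nabla_i+\psi_P$ be of Dirac type on a Hermitian bundle $V$. The $\gamma_i$ are skew-adjoint, $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$, and $\nabla$ is a compatible connection with twisting curvature $W$. Put
$$\gamma_a^T=-\gamma_m\gamma_a,\qquad A=\gamma_a^T\nabla_a+\psi_A,\qquad \theta=i\gamma_m,\qquad \nu_a=i\gamma_a^T .$$
Then $\theta,\nu_1,\dots,\nu_d$ are anticommuting involutions.

Let $\Pi$ be the spectral projection of $A$ for the right half-plane, or any projection differing from it by a smoothing operator. Put $\sigma=2\Pi-1$, and let $P_A$ be $P$ with the condition $\Pi(\phi|_Y)=0$.

We do not assume self-adjointness. To ensure that the heat operator exists, we assume that $\sigma\pm\theta$ are invertible. This is automatic in the self-adjoint case $\sigma=\gamma_m\sigma^*\gamma_m$, because $\theta\sigma$ is then skew-adjoint. For scalar $f$ one has (see [GS1, G2] and §2)
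$$\operatorname{Tr}(fP_Ae^{-tP_A^2})=\sum_{n\le m}a_n^\eta(f)\,t^{(n-m-1)/2}+O(\log t).\tag{1}$$
In the self-adjoint case, $\operatorname{Res}_{s=0}\eta(s)=2\pi^{-1/2}a_m^\eta(1)$.

### Previous results

- Gilkey, Kirsten and Park [GKP, Theorem 1.2] give formulas for $a_n^\eta$ when $n\le3$ and $n<m$. The interior terms are due to Branson and Gilkey [BG].
- Gilkey and Kirsten [GK] computed the ordinary heat coefficient $a_3^\zeta$. In the self-adjoint case this gives the derivative of $a_4^\eta$ under $P\mapsto P+\text{const}$.
- For compatible Dirac operators of product form near $Y$, the eta function is regular at $0$ under the APS condition and its smoothing perturbations [DW, Mü, W].
- For general self-adjoint well-posed conditions, Grubb [G2, Corollary 5.8 and Theorem 5.9] proved that the pole at $0$ is at most simple. She also proved that the residue is local and is unchanged by perturbations of $\Pi$ of order $\le-m$.

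I know of no earlier formula for $a_4^\eta$ or for this residue.

### Notation

Call an operator *even* or *odd* if it commutes or anticommutes with $\theta$. Write $\operatorname{str}X=\operatorname{tr}(\theta X)$ and $X\circ\tilde X=\frac12(X\tilde X+\tilde XX)$. Put $h=L_{aa}/d$ and $\mathring L_{ab}=L_{ab}-h\delta_{ab}$.

A prime denotes the covariant derivative along inward normal geodesics. A colon denotes differentiation with the boundary connection $\nabla_a-\frac12L_{ab}\gamma_b^T$. The Dirac operator of this connection is the odd operator $D=\gamma_a^T\nabla_a+\frac12L_{aa}$.

Define even *potentials* $p,q$ and odd potentials $u,v$ by
$$-\gamma_m\psi_P=\theta p+u,\qquad \psi_A-\tfrac12L_{aa}=\theta q+v .$$
Thus
$$P=\gamma_m\big(\nabla_m-\tfrac12L_{aa}+D+u+\theta p\big),\qquad A=D+v+\theta q.$$
For odd $X,\tilde X$ put
$$S_a(X)=\nu_a\circ X,\qquad T_a(X)=\tfrac i2\theta[X,\nu_a],\qquad X^\natural=\nu_aX\nu_a+(d-2)X,$$
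$$\mathcal L(X,\tilde X)=\mathring L_{ab}\operatorname{str}(\nu_aX\nu_b\tilde X),$$
$$\mathcal E(X)=S_a(X)S_a(X)-X^2+\tfrac i2[\nu_a,X_{:a}]+\tfrac12\nu_a\nu_bW_{ab}-\tfrac1{12}\mathrm{scal}_Y .$$
Further, put
$$w=v-u,\qquad Z=d\,u^\natural+w^\natural-2(d-1)w,\qquad F=f_{:a}\nu_a,$$
$$\mathcal K=\tfrac1{2d}\theta\big(T_a(w)_{:a}+i[S_a(u),T_a(w)]\big),$$
$$\mathcal C(p,q)=\tfrac14\operatorname{tr}\big(p^2q+p^2\hat q+2(p\circ\hat p)q\big),\qquad \hat p=\tfrac1d\nu_ap\nu_a,$$
$$l_0=\frac{|\mathring L|^2}{d+2},\qquad l_1=h'+2l_0,\qquad l_2=h^2+\frac{2l_0}d .$$
Here $h'=(|L|^2+\mathrm{Ric}_{mm})/d$. The constants are
$$\beta=\frac{\Gamma(m/2)}{\sqrt\pi\,\Gamma(\frac{m+1}2)},\quad \mathsf b=\frac{d\beta}{d-1},\quad \mathsf b_0=\frac{2\mathsf b}{(d-2)(d-3)},\quad \mathsf b_1=\frac{2(\mathsf b-1)}{d-2},$$
$$\alpha_1=\tfrac d4(1-2\beta),\qquad \alpha_2=d\big(\tfrac{5d-1}{12}\beta-\tfrac{5d+2}{32}\big),\qquad \alpha_3=\alpha_1+2\alpha_2,$$
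$$\beta_1=\tfrac{1-d\beta}{2(d-2)},\qquad \beta_2=\tfrac5{12}d\beta-\tfrac12-\beta_1,\qquad \beta_3=\beta_1+2\beta_2 .$$

### New results

**Theorem A.** *Let $m\ge5$, or let $m=4$ and $f|_Y$ be locally constant. Then*
$$a_4^\eta(f)=\tfrac i4(4\pi)^{-d/2}\int_Y\big\{(m-4)f\,\mathcal I+\mathcal J_1+\mathcal J_2\big\},$$
*where $\mathcal I=\mathcal I_1+\mathcal I_2+\mathcal I_3+\mathcal I_4$ and*
$$\begin{aligned}
\mathcal I_1={}&\tfrac{(d-1)(1-\beta)}3\mathcal C(p,p)-\beta\,\mathcal C(p,q)-\tfrac\beta{d-1}\mathcal C(q,p)-\tfrac\beta{(d-1)(d-3)}\mathcal C(q,q),\\[4pt]
\mathcal I_2={}&\operatorname{tr}p\big\{(\mathsf b-1)\mathcal E(u)+\mathsf b_1\mathcal K+\tfrac{\mathsf b}{d^2}T_a(w)T_a(w)\big\}+\tfrac{\mathsf b_0}2\operatorname{tr}q\,\mathcal E(v)\\
&+\tfrac{\mathsf b}{d-2}\operatorname{tr}q\big\{\mathcal E(u)-2\mathcal K-\tfrac1dS_a(w)S_a(w)+\tfrac2{d^2}T_a(w)T_a(w)\big\},\\[4pt]
\mathcal I_3={}&\tfrac{\mathsf b_1}{4d}\big\{\operatorname{str}Z(u'-i\nu_aW_{ma}-hv)-\mathcal L(u,w)\big\}
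+\tfrac{\mathsf b-1}4\mathcal L(u,u)-\tfrac{2\mathsf b_1+\mathsf b}{4d(d+2)}\mathcal L(w,w),\\[4pt]
\mathcal I_4={}&\big(\alpha_1l_1+\alpha_2l_2+\tfrac{(d-1)(\beta-1)}4l_0\big)\operatorname{tr}p-\tfrac1{d-2}\operatorname{tr}(\alpha_1p''+\alpha_3hp')\\
&+\big(\beta_1l_1+\beta_2l_2+\tfrac\beta4l_0\big)\operatorname{tr}q,\\[4pt]
\mathcal J_1={}&\tfrac{\mathsf b_1}{4d}f'\operatorname{str}(Zw)-\tfrac{d-3}{d-2}(\alpha_1f''+\alpha_3hf')\operatorname{tr}p+\tfrac{3\alpha_1+\alpha_3}{d-2}f'\operatorname{tr}p'\\
&-(\beta_1f''+\beta_3hf')\operatorname{tr}q,\\[4pt]
\mathcal J_2={}&f_{:aa}\Big\{\big(\tfrac{(d-1)(\mathsf b-1)}6+\tfrac{1-2\beta}{2(d-2)}\big)\operatorname{tr}p+\big(\tfrac{(d+4)\beta}{6(d-2)}-\tfrac1{2d(d-2)}\big)\operatorname{tr}q\Big\}\\
&+\tfrac{i\mathsf b_1}8\operatorname{tr}p\big[F,(d-3)u^\natural-\tfrac2d(w^\natural-(d-1)w)\big]
+\tfrac{i\mathsf b}{4(d-2)}\operatorname{tr}q\big[F,u^\natural+\tfrac2d(w^\natural+w)\big].
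\end{aligned}$$
*For $m=4$, the factor $m-4=d-3$ is first cancelled against the denominators $d-3$.*

As a check, take $\psi_P=0$ and $\psi_A=\frac12L_{aa}$. The derivative of this formula under $P\mapsto P+\text{const}$ is $(4-m)$ times the coefficient $a_3^\zeta$ of [GK], as it must be.

**Theorem B.** *For $m\ge4$, the part of the boundary integrand of $a_3^\eta(f)$ that is quadratic in $(\psi_P,\psi_A)$ is $(4\pi)^{-m/2}f$ times*
$$\begin{aligned}\frac{\operatorname{tr}(\gamma_mZw)}{2d(d-1)}=\operatorname{tr}\Big\{&\tfrac{m-3}{4(m-2)}(\psi_P\psi_A+\gamma_m\psi_P\gamma_m\psi_A)\\
&+\tfrac{m-3}{4(m-1)(m-2)}(\gamma_a^T\psi_P\gamma_a^T\psi_A-\gamma_a\psi_P\gamma_a\psi_A)\\
&-\tfrac1{2(m-1)}\gamma_m\gamma_a^T\psi_P\gamma_a^T\psi_P-\tfrac1{2(m-1)(m-2)}\gamma_m\gamma_a^T\psi_A\gamma_a^T\psi_A\Big\}.\end{aligned}$$

This replaces the quadratic boundary terms of [GKP, Theorem 1.2(4)]. Their Lemma 4.2 applies the product formula of [GS2] with $\psi_P$ and $\psi_A$ independent, but that formula requires $P=\gamma_m(\partial_m+A)$. Their other terms do not depend on that lemma.

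Now let $P$ be formally self-adjoint, and let $V^\pm$ be the $\pm1$ eigenbundles of $\theta$ on $Y$. Let $U_0:L^2(V^+)\to L^2(V^-)$ be the unitary whose graph is the negative spectral subspace of $D$ plus a Lagrangian subspace of $\ker D$. Such a Lagrangian exists by cobordism invariance of the index.

The self-adjoint well-posed pseudodifferential conditions have the form $\phi^-=U\phi^+$, where $U$ is a unitary classical pseudodifferential operator and $1+U_0^*U$ is elliptic (cf. [KL]). In particular $-1$ is not in the essential spectrum of $U_0^*U$. So $\log(U_0^*U)$, with argument in $(-\pi,\pi]$, is classical of order $0$. Write $\operatorname{res}X=(2\pi)^{-d}\int_Y\int_{|\xi|=1}\operatorname{tr}x_{-d}$ for the Wodzicki residue, where $x_{-d}$ is the symbol of degree $-d$.

**Theorem C.** *For every such $P$ and $U$, in every dimension $m\ge2$,*
$$\operatorname{Res}_{s=0}\eta(s;P_U)=\frac i\pi\operatorname{res}\log(U_0^*U).$$

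**Corollary D.** *No product structure is assumed.*

1. *The residue is independent of $\psi_P$, and vanishes if $U-U_0$ has order $\le-m$. Perturbations of order $1-m$ produce every real value, so Grubb's threshold is sharp.*
2. *Impose the APS condition of $A=D+v$, with $v$ odd and self-adjoint. If $m$ is even, $\eta$ is regular at $0$. If $m=3$, then*
$$\operatorname{Res}_{s=0}\eta=-\frac1{16\pi^2}\int_Y\operatorname{tr}(\gamma_m\gamma_a^Tv\gamma_a^Tv),$$
*and this can be nonzero.*

The reduction to the boundary in §2 follows Seeley and Grubb [Se, G1]. The gauge, reality and conformal arguments in §4 adapt those of [GK, GKP]. Theorem C is a residue analogue of the Scott–Wojciechowski determinant formula [SW, KL].

## 2. A trace formula on the boundary

We treat two cases together: (I) $\sigma$ comes from $A$; (II) $\sigma=-\begin{pmatrix}0&U^*\\U&0\end{pmatrix}$ with $U$ as in Theorem C. In both cases $P$ is any operator of Dirac type, and $P_\sigma$ is its realization with $\Pi=(1+\sigma)/2$.

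Extend $P$ to an operator $\tilde P$ of Dirac type on a closed manifold. For large $\lambda=i\mu$ in $\Sigma=\{|\operatorname{Im}\lambda|\ge\frac12|\operatorname{Re}\lambda|\}$, put
$$Q=(\tilde P-\lambda)^{-1},\quad K\phi=Q(\gamma_m\phi\otimes\delta_Y)|_M,\quad \tilde K\phi=(Q1_M\phi)|_Y,\quad C\phi=(K\phi)|_Y .$$
We use the following standard facts [Se, G1]. The Calderón operator $C$ projects onto the Cauchy data of solutions of $(P-\lambda)\phi=0$ in $M$, along those of solutions outside $M$. The operator $K$ recovers a solution from its Cauchy data. Finally, $C$ is classical of order $0$ with parameter $\lambda$, and $\epsilon=2C-1$ has principal symbol
$$\frac{r\nu+\mu\theta}\kappa,\qquad \xi=r\omega,\quad|\omega|=1,\quad\nu=\omega_a\nu_a,\quad\kappa=\sqrt{r^2+\mu^2}.$$
Write $c=r/\kappa$. Taking $C$ on the parallel hypersurfaces gives
$$\epsilon^2=1,\qquad \epsilon'+\big[D-\tfrac12L_{aa}+u+\theta(\mu+p),\,\epsilon\big]=0.\tag{2}$$
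These equations determine the symbol of $\epsilon$ recursively. In case (I), the equations $\sigma^2=1$ and $[A,\sigma]=0$ likewise determine the symbol of $\sigma$ from its principal part $\nu$.

Let $\mathfrak S^k$ be the class of holomorphic families $X(\lambda)$ with symbols $\sum_{j\ge0}x_j$ such that:

- $x_j$ is homogeneous of degree $k-j$ in $(\xi,\lambda)$, and is holomorphic in $\lambda$ near $\Sigma\cup\{|\lambda|\le c_0|\xi|\}$ for some $c_0>0$;
- there, $\partial_\xi^\alpha x_j$ and its $y$-derivatives are $O(|\xi|^{k-j-|\alpha|})$;
- the remainder after $l$ terms is bounded in $\Psi^{k-l}$, uniformly in $\lambda$.

Then $\mathfrak S^k\mathfrak S^l\subset\mathfrak S^{k+l}$ and $\epsilon\in\mathfrak S^0$. If a classical order-zero family with parameter has principal symbol vanishing at $\xi=0$, then $\lambda$ times it lies in $\mathfrak S^1$. In the same way, $\lambda(\epsilon\mp\theta)$ is bounded in $\Psi^1$ for $\pm\operatorname{Im}\lambda>0$.

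**Lemma 1.** *For large $\lambda\in\Sigma$, the operator $N=\epsilon+\sigma$ is invertible, and $N^{-1}\in\mathfrak S^0$.*

*Proof.* In case (I), $N^2$ has principal symbol $2(1+c)$, which is bounded away from zero.

In case (II), the form $(\theta\phi,\phi)$ vanishes on the eigenspaces of the symbol of $\sigma$. For nonreal $\lambda$ it is definite on those of the symbol of $\epsilon$, by Green's formula on a half-line. So the symbol of $N$ is invertible. It is also invertible at $\lambda=0$ by well-posedness, and at infinity because $(\sigma\pm\theta)^2=2$.

In both cases there is therefore a parametrix $N_1\in\mathfrak S^0$ with $NN_1=1-S$, where $S$ is bounded in $\Psi^{-\infty}$. Then
$$N\big(N_1+(\sigma\pm\theta)^{-1}S\big)=1+(\epsilon\mp\theta)(\sigma\pm\theta)^{-1}S .$$
The last term is $O(|\lambda|^{-1})$ in $\Psi^{-\infty}$. This gives a right inverse, and a left inverse is obtained in the same way. ∎

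The operator $E=(1+\epsilon)N^{-1}=N^{-1}(1+\sigma)$ projects onto $\operatorname{ran}C$ along $\ker\Pi$. Hence
$$(P_\sigma-\lambda)^{-1}=1_MQ1_M-KE\tilde K.\tag{3}$$
Below, $\oint$ runs counterclockwise around the spectrum along $|\operatorname{Im}\lambda|=\text{const}+\frac12|\operatorname{Re}\lambda|$.

**Lemma 2.** *Let $g$ be a polynomial times $e^{-t\lambda^2}$. Let $\dot P$ be a differential operator of order $\le1$, and $\dot C$ the derivative of $C$ in the direction $\dot P$. Then*
$$\operatorname{Tr}\dot Pg(P_\sigma)=\operatorname{Tr}1_M\dot Pg(\tilde P)-\frac1{2\pi i}\operatorname{Tr}\oint g\,E\dot C\,d\lambda .$$

*Proof.* Work on $L^2(M)$ and $H^{1/2}(Y)$. Call a family *tame* if it is a polynomial in $\lambda$ plus a family of polynomially bounded trace norm. Polynomials integrate to zero against $g$, so $\operatorname{Tr}\oint g\,(\cdot)\,d\lambda$ is cyclic on tame families.

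Iterating the resolvent identity at a fixed $\lambda_0$ shows that $\dot PK$, $\tilde K$, $C$ and $\dot C$ are tame. Since $N(\lambda)-N(\lambda_0)$ has order $-1$, a finite Neumann series shows that $N^{-1}$ is tame too.

By (3), the boundary term is thus $\frac1{2\pi i}\operatorname{Tr}\oint gE\tilde K\dot PK\,d\lambda$. Differentiating $(P-\lambda)K=0$ shows that $\dot K+Q1_M\dot PK$ takes values in solutions. Restricting to $Y$ and applying $1-C$ gives
$$\tilde K\dot PK=-(1-C)\dot C=-\dot CC.$$
Now use cyclicity and $CE=E$. ∎

For $X\in\mathfrak S^0$ put
$$\mathcal T_j(X)=\frac1{2\pi i}\int_Y\int_{\mathbb R^d}\oint e^{-\lambda^2}\operatorname{tr}x_j\,d\lambda\,\frac{d\xi}{(2\pi)^d}\,dy .$$
The contour can be pushed out to $|\lambda|\ge c_0|\xi|$, so the inner integral decays rapidly in $\xi$. Hence $\mathcal T_j$ converges for $j<d$. For these $j$ it vanishes on commutators, because the resulting total derivatives give no boundary term at $\xi=0$.

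If also $\lambda X\in\mathfrak S^1$, the inner integral is $O(|\xi|^{1-j})$ at $\xi=0$, and
$$\frac1{2\pi i}\operatorname{Tr}\oint e^{-t\lambda^2}X\,d\lambda=\sum_{j\le d}t^{(j-d-1)/2}\mathcal T_j(X)+O(\log t).\tag{4}$$
To see this, rescale $(\xi,\lambda)$ by $t^{-1/2}$. Removing the cutoff near $\xi=0$ in the terms $j\le d$ costs $O(1)$. The term $j=d+1$ is $O(\log t)$, and the remainder is $O(1)$.

Let $\delta$ denote the part linear in $f$ when $\mu$ is replaced by $\mu e^f$. This is the direction $\dot P=-\lambda f$. The principal symbol of $\delta C$ vanishes at $\xi=0$. So Lemma 2 and (4) prove (1), with boundary part $\mathcal T_{n-1}(E\,\delta C)$ for $a_n^\eta(f)$.

In case (I), the recursions show that $\epsilon$, $\delta\epsilon$ and $\sigma$ satisfy $x_j(-\xi,-\lambda)=(-1)^{j+1}x_j(\xi,\lambda)$. Only symbols odd in $(\xi,\lambda)$ contribute to $\mathcal T_j$, and the interior coefficients vanish for even $n$. Therefore, for all $n\le m$,
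$$\begin{aligned}a_n^\eta(f)&=\tfrac12\mathcal T_{n-1}(N^{-1}\delta\epsilon)&&(n\text{ even}),\\ a_n^{\eta,\partial M}(f)&=\tfrac12\mathcal T_{n-1}(\epsilon N^{-1}\delta\epsilon)&&(n\text{ odd}).\end{aligned}\tag{5}$$
Put $G=\log(1+\epsilon\circ\sigma)=\log(N^2/2)$. Under a trace, $\frac12N^{-1}\delta\epsilon$ equals $\frac14\delta G$.

### Radial integrals

Let $\Phi=\mu\kappa^{-j-1}\phi(c)$ be a scalar symbol of degree $-j$, odd in $\mu$. Its contribution to the density of $\mathcal T_j$ is $i(4\pi)^{-d/2}\mathsf M(\Phi)$, where
$$\mathsf M(\Phi)=\frac2{\Gamma(\frac d2)\Gamma(\frac{j+1-d}2)}\int_0^1c^{d-1}(1-c^2)^{(j-1-d)/2}\phi(c)\,dc .$$
To prove this, treat $d$ as a complex variable in $r^{d-1}dr$. For $j<\operatorname{Re}d<j+1$, integrate first in $r$ and then use Hankel's formula for $1/\Gamma$. The general case follows by analytic continuation. Integration by parts and homogeneity give
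$$\mathsf M(r^{-k}\partial_r\Psi)=-(d-1-k)\,\mathsf M(r^{-k-1}\Psi),\qquad \mathsf M(\mu\partial_\mu\Phi)=(d-j)\,\mathsf M(\Phi).\tag{6}$$
Writing $(1+c)^{-1}=(1-c)/(1-c^2)$ reduces all the integrals we need to beta integrals. For $j=3$:

| $\phi$ | $\mathsf M$ | $\phi$ | $\mathsf M$ |
|---|---|---|---|
| $c^{-1}$ | $2\mathsf b$ | $(1+c)^{-1}$ | $-4\beta_1$ |
| $1$ | $1$ | $c^{-1}(1+c)^{-1}$ | $-\mathsf b_1$ |
| $c$ | $\frac23d\beta$ | $c^{-3}(1+c)^{-1}$ | $\mathsf b_0$ |
| $c^2$ | $\frac d4$ | $c^{-1}(1+c)^{-2}$ | $\frac{2\mathsf b}d$ |
| $c^3$ | $\frac2{15}d(d+1)\beta$ | $c^{-2}(1+c)^{-2}$ | $\frac{4\mathsf b}{d(d-2)}$ |
| $c^4$ | $\frac{d(d+2)}{24}$ | $c^{-3}(1+c)^{-2}$ | $\frac{6-d}d\mathsf b_0$ |

Put $\tau=\mu/(\kappa+r)$ and $\zeta=\partial_\mu\log(1+c)=-\tau c/\kappa$. Then $\mathsf M(\tau/r^3)=\mathsf b_0$ and $\mathsf M(\zeta/r^2)=\mathsf b_1$. For $j=2$ we need only
$$\mathsf M(\tau/r^2)=\frac2{\sqrt\pi\,(d-1)(d-2)}.$$

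## 3. Translation-invariant data

Let $d\ge3$ and let $Y$ be a torus. Suppose that all data near $Y$ depend only on the distance $x$ to $Y$. Until §3.4 the twisting connection is trivial. Symbols now multiply as matrices.

Write $\langle\cdot\rangle$ for the average over $|\omega|=1$. In a parallel frame, $\xi_a'=L_{ab}\xi_b$. So $\ell:=r'/r=L(\omega,\omega)$ and $\omega'=L\omega-\ell\omega$. The second and fourth moments of the sphere give
$$\begin{gathered}\langle\omega_a'\omega_b\rangle=\frac{\mathring L_{ab}}{d+2},\qquad\langle\ell\omega_a\omega_b\rangle=\frac{h\delta_{ab}}d+\frac{2\mathring L_{ab}}{d(d+2)},\\ \langle|\omega'|^2\rangle=l_0,\qquad\langle\ell'\rangle=l_1,\qquad\langle\ell^2\rangle=l_2.\end{gathered}\tag{7}$$

### 3.1 Reduction to vectors in three dimensions

The matrices $(\nu,\rho,\theta)$, with $\rho=i\nu\theta$, satisfy the Pauli relations. Hence $\operatorname{End}V=M_2(\mathbb C)\otimes\mathcal R$, where $\mathcal R$ is their commutant. An odd $X$ decomposes as
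$$X=\nu X_1+\rho X_2,\qquad X_1=\omega_aS_a(X),\quad X_2=\omega_aT_a(X).$$
For even $X$ put $X_\pm=\frac12(X\pm\nu X\nu)$. Then $X_1,X_2,X_+,\theta X_-$ lie in $\mathcal R$. So does $k=\frac12\theta\nu'\nu$. Put $\tilde p=p_++k$.

The derivations
$$\mathsf DX=X'+[\theta p_--\theta k,X],\qquad \mathsf D_AX=[\theta q_-,X]$$
annihilate $\nu,\rho,\theta$. Identify a vector with the corresponding combination of $(\nu,\rho,\theta)$. The equations for $\epsilon$ and $\sigma$ become
$$\begin{aligned}\mathsf D\epsilon+[\mathbf B,\epsilon]&=0,&\mathbf B&=(r+u_1,\ u_2,\ \mu e^f+\tilde p),\\ \mathsf D_A\sigma+[\mathbf A,\sigma]&=0,&\mathbf A&=(r+v_1,\ v_2,\ q_+).\end{aligned}\tag{8}$$
Give weight one to each potential component and each derivation. The terms of weight $j$ then form the symbol of degree $-j$.

Regard the components and their derivatives as free noncommuting letters. Consider the anti-automorphism that fixes the letters and negates $\nu,\rho,\theta$. It preserves (8), so by uniqueness it negates $\epsilon$ and $\sigma$, and it fixes $G$.

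On words of length at most three, reversal and cyclic permutation generate all permutations. **So through weight three, $\operatorname{tr}G$ can be computed with commuting letters and then symmetrized.**

With commuting letters, $G=\log(1+\epsilon\cdot\sigma)$. Solving (8) by the number of derivatives gives $\epsilon^{(0)}=\mathbf B/|\mathbf B|$ and
$$\epsilon^{(1)}=\frac{i\,\mathsf D\epsilon^{(0)}\times\epsilon^{(0)}}{2|\mathbf B|},\qquad \epsilon^{(2)}=\frac{i\,\mathsf D\epsilon^{(1)}\times\epsilon^{(0)}}{2|\mathbf B|}-\frac{\epsilon^{(1)}\cdot\epsilon^{(1)}}2\,\epsilon^{(0)} .$$
The same formulas hold for $\sigma$, with $\mathbf A$ and $\mathsf D_A$. Put
$$\varphi_B=\arctan\frac{B_3}{B_1},\qquad\varphi=\varphi_B-\arctan\frac{A_3}{A_1},\qquad y_B=\frac{u_2}{|\mathbf B|},\qquad y_A=\frac{v_2}{|\mathbf A|}.$$
The part of $G$ with no derivatives is
$$G^{(0)}=\log(1+\cos\varphi)+\frac{(y_A+y_B)^2}{2(1+\cos\varphi)}-\frac{y_A^2+y_B^2}2+O(y^4).\tag{9}$$
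For a derivation $\partial$, modulo $O(y^3)$,
$$\Omega(\partial):=\frac{\sigma^{(0)}\cdot(\partial\epsilon^{(0)}\times\epsilon^{(0)})}{1+\epsilon^{(0)}\cdot\sigma^{(0)}}=\frac{(y_A-y_B\cos\varphi)\,\partial\varphi_B+\sin\varphi\,\partial y_B}{1+\cos\varphi}.$$
In (10) and (11), evaluate $\tau,c,\kappa$ at $(B_1,B_3)$. When $\tilde p=q_+=0$, again modulo $O(y^3)$,
$$\Omega(\partial)=\Big(\frac{v_2}{A_1}-\frac{u_2}{B_1}\Big)\partial\tau+\tau c\,\partial\frac{u_2}{B_1},\qquad G^{(1)}=\frac{i\,\Omega(\mathsf D)}{2\kappa}-\frac{i\tau}{2A_1}\mathsf D_A\frac{v_2}{A_1}.\tag{10}$$
When $u=v=0$ and $\mathsf D_A=0$,
$$G^{(2)}=-\frac{\chi'}{2\kappa}\tan\frac\varphi2+\frac{\chi^2\cos\varphi}{2(1+\cos\varphi)},\qquad\chi=\frac{\varphi_B'}{2\kappa}.\tag{11}$$

The function $G$ is unchanged on negating $(\mu,\tilde p,q_+,u_2,v_2)$. It is also unchanged on negating $(u_2,v_2,\mathsf D,\mathsf D_A)$. So its weight-three terms that are odd in $\mu$ are of four kinds:

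1. cubic in $(\tilde p,q_+)$;
2. linear in $(\tilde p,q_+)$, and quadratic in either $(u_1,v_1)$ or $(u_2,v_2)$;
3. bilinear in $(u_1,v_1)$ and $(u_2,v_2)$, with one derivative;
4. linear in $(\tilde p,q_+)$, with two derivatives.

In the last kind, the commutator parts of the derivations have trace zero. Hence (9)–(11) cover every term.

### 3.2 Proof of Theorem B

The quadratic terms contain no derivatives, so we may take $f=1$, a flat metric and constant potentials. At weight two, commutators have trace zero. So the integrand in (5) is $\frac i4\operatorname{tr}\Omega(\mu\partial_\mu)$. Its quadratic terms involving $p$ or $q$ are even in $\mu$. By (10), the remaining quadratic part of $\Omega$ is
$$\mu\partial_\mu\Big\{\frac{\tau_r}ru_1w_2-\frac\tau{r^2}(v_1v_2-u_1u_2)\Big\}.$$
By (6), the density is $(4\pi)^{-m/2}(d-1)^{-1}\langle\operatorname{tr}\mathcal Q\rangle$, where
$$\mathcal Q=v_1v_2+(d-2)u_1v_2-(d-1)u_1u_2 .$$
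For odd $X,\tilde X$,
$$i\operatorname{tr}(X_1\tilde X_2)=\tfrac12\operatorname{str}\big((X+\nu X\nu)\tilde X\big).\tag{12}$$
Here $\operatorname{str}(X\tilde X)$ is antisymmetric and $\operatorname{str}(\nu X\nu\tilde X)$ is symmetric. It follows that $i\langle\operatorname{tr}\mathcal Q\rangle=\frac1{2d}\operatorname{str}(Zw)$, which is the first form of the result. Substituting $\gamma_mu=\frac12(\psi_P+\gamma_m\psi_P\gamma_m)$ and $v=\frac12(\psi_A+\gamma_m\psi_A\gamma_m)$ gives the second. ∎

### 3.3 The fourth coefficient

By (5), the density of $a_4^\eta$ is $\frac i4(4\pi)^{-d/2}\mathsf M\langle\operatorname{tr}\delta G_3\rangle$, where $G_3$ is the part of weight three. For $f=1$ we have $\delta=\mu\partial_\mu$, which gives the factor $d-3$ by (6). So we must show that $\mathsf M\langle\operatorname{tr}G_3\rangle=\mathcal I$ at $f=0$, and that the terms linear in $f',f''$ give $\mathcal J_1$. The radial integrals for $\delta G_3$ are holomorphic for $\operatorname{Re}d>2$, so this also covers $d=3$.

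**Terms of the first kind.** By (9), the functions $\phi$ multiplying $\tilde p^3$, $\tilde p^2q_+$, $\tilde pq_+^2$, $q_+^3$ are
$$\tfrac16\Big(\tfrac{2+c}{(1+c)^2}-2-3c+8c^2\Big),\quad-\tfrac{2+c}{2(1+c)^2},\quad-\tfrac1{2c(1+c)^2},\quad\tfrac1{6c^3(1+c)^2}-\tfrac1{3c^3(1+c)}.$$
Use $\frac{2+c}{(1+c)^2}=\frac1c-\frac1{c(1+c)^2}$ and the table. The values of $\mathsf M$ are the four coefficients in $\mathcal I_1$. Since $\langle\operatorname{tr}p_+^2q_+\rangle=\mathcal C(p,q)$, the terms without $k$ give $\mathcal I_1$.

The terms linear in $k$ average to zero by (7), because $\mathring L_{ab}\operatorname{str}(\nu_aX\nu_b\tilde X)$ is antisymmetric for even $X,\tilde X$. Finally $k^2=-|\omega'|^2/4$ and $\operatorname{tr}k=0$. This gives the two explicit multiples of $l_0$ in $\mathcal I_4$.

**Terms of the second kind.** By (9), these are
$$\tilde p\Big\{\frac{\zeta_{rr}}2u_1^2+\frac\mu{\kappa^4}\Big(\frac{w_2^2}{2c(1+c)^2}+\Big(1-\frac1{2c}\Big)u_2^2\Big)\Big\}$$
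$$+\,q_+\Big\{\frac{\tau_{rr}}{2r}u_1^2-\frac{\tau_r}{r^2}u_1v_1+\frac\tau{r^3}v_1^2-\frac\mu{\kappa^4}\frac{(v_2+cu_2)^2}{2c^3(1+c)^2}\Big\}.$$
Put $e(X)=(d-1)X_1^2-X_2^2$. Applying $\mathsf M$ gives
$$\tilde p\big\{(\mathsf b-1)e(u)+\tfrac{\mathsf b}dw_2^2\big\}+\tfrac{\mathsf b_0}2q_+\big\{e(v)+(d-3)\big(e(u)-w_1^2+\tfrac2dw_2^2\big)\big\}.\tag{13}$$

**Terms of the third kind.** The first part of $G^{(1)}$ in (10) equals
$$\frac{i\zeta}2\Big\{\Big(\frac{v_2}{A_1}-\frac{u_2}{B_1}\Big)\mathsf D\log\frac{B_1}{B_3}-\mathsf D\frac{u_2}{B_1}\Big\}.$$
Expand both parts, apply (6), and discard the traceless term $\mathsf D_A(v_1v_2)$. The result is
$$\tfrac{i\mathsf b_1}2\big\{v_2\mathsf Du_1+(d-1)u_1\mathsf Du_2-\ell\big((d-1)u_1+v_1\big)v_2+f'\mathcal Q\big\}+\tfrac{i\mathsf b_0}2\big((d-3)u_1+v_1\big)\mathsf D_Av_2.\tag{14}$$
For $X,\tilde X\in\mathcal R$,
$$\operatorname{tr}(X\,\mathsf D\tilde X)=\operatorname{tr}(X\tilde X')+\operatorname{tr}(p\theta[\tilde X,X]),\qquad\operatorname{tr}(X\,\mathsf D_A\tilde X)=\operatorname{tr}(q\theta[\tilde X,X]).$$
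So the commutator terms of (14) are
$$\tfrac{i\mathsf b_1}2\operatorname{tr}p\theta\big([u_1,w_2]-(d-2)[u_1,u_2]\big)-\tfrac{i\mathsf b_0}2\operatorname{tr}q\theta\big((d-3)[u_1,v_2]+[v_1,v_2]\big).$$
For the present data,
$$\mathcal E(X)=\big\langle e(X)-i\theta[X_1,X_2]\big\rangle,\qquad\mathcal K=\tfrac i2\theta\big\langle[u_1,w_2]\big\rangle .$$
Hence the commutator terms and the part of (13) without $k$ add up to $\mathcal I_2$.

By (7), $\langle\operatorname{tr}kX_1^2\rangle=-\langle\operatorname{tr}kX_2^2\rangle=\mathcal L(X,X)/(4(d+2))$. Using also (12), the remaining parts of (13) and (14) give
$$\tfrac{\mathsf b_1}{4d}\operatorname{str}Z(u'-hv+f'w)+\tfrac1{4(d+2)}\big\{d(\mathsf b-1)\mathcal L(u,u)-\tfrac{\mathsf b}d\mathcal L(w,w)\big\}$$
$$+\,\tfrac{\mathsf b_1}{4(d+2)}\big\{\mathcal L(u,v)+(d-1)\mathcal L(u,u)-\tfrac2d\mathcal L\big((d-1)u+v,v\big)\big\}.$$
With $v=u+w$, this is $\mathcal I_3$ plus the first term of $\mathcal J_1$.

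**Terms of the fourth kind.** Here we may treat $p,q$ as scalars. Put $g=B_3'/B_3$ and $\Delta=\ell-g$. Then $\varphi_B'=-\Delta\sin\varphi_B\cos\varphi_B$. To first order in $q$, (11) becomes
$$\frac{c(1-c)}{4\kappa^2}\Big\{\Delta'-g\Delta+\big(1-\tfrac52c^2\big)\Delta^2\Big\}+\frac{\mu q}{4\kappa^4}\Big\{\Big(\tfrac52c-2+\frac1{1+c}\Big)\Delta^2-\frac{\Delta'-g\Delta}{1+c}\Big\}.$$
We have $\partial_\mu(c^l\kappa^{-2})=-(l+2)\mu c^l\kappa^{-4}$. By (6) and the table, applying $\mathsf M$ gives the part linear in $(p,q)$ of
$$\frac{B_3^{d-2}}{d-2}\big\{\alpha_1(\Delta'-g\Delta)+\alpha_2\Delta^2\big\}+q\big\{\beta_1(\Delta'-g\Delta)+\beta_2\Delta^2\big\},\qquad B_3=e^f+p .$$
Expanding to first order in $f$ and averaging by (7) gives the rest of $\mathcal I_4$ and $\mathcal J_1$.

### 3.4 Translation-invariant connections

Replace $\nabla_a$ by $\nabla_a+i\varrho_a(x)$, where the Hermitian matrices $\varrho_a$ commute with all $\gamma_i$. For the new connection,
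$$X_{:a}=i[\varrho_a,X],\qquad W_{ab}=-[\varrho_a,\varrho_b],\qquad W_{ma}=i(\varrho_a'-L_{ab}\varrho_b).$$
The same operators arise from the trivial connection by adding $\nu_a\varrho_a$ to $u$ and $v$. This substitution fixes $w$, $u^\natural$ and $Z$, and adds $\varrho_a$ to $S_a(u)$ and $S_a(v)$. It produces exactly the derivative terms and the $W_{ab}$ term in $\mathcal E$ and $\mathcal K$.

In $\mathcal I_3$ it adds $-i\nu_aW_{ma}+\Theta$ to $u'-hv$, where $\Theta=\mathring L_{ab}\nu_a\varrho_b$. The terms containing $\Theta$ cancel, because
$$\operatorname{str}(X^\natural\Theta)=2(d-2)\operatorname{str}(X\Theta),\quad\mathcal L(\nu_a\varrho_a,X)=-2\operatorname{str}(X\Theta),\quad\operatorname{str}(\nu_a\varrho_a\Theta)=0 .$$
So Theorem A holds for these connections too.

## 4. Proof of Theorem A

### 4.1 Invariance theory

By (2), (5) and Weyl's theorem, $a_4^\eta(f)$ is the integral of a universal sum of $O(d)$-contractions of weight three. These are traces of words in $\theta$, $\nu_a$ and jets of the potentials and of $W$, multiplied by jets of $f$, $L$ and the curvature $R^Y$ of $Y$. Replacing $P$ by $-P$ shows that every term is odd in $(\theta,p,q)$.

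A term without a potential vanishes. Indeed, $W$ commutes with the Clifford action, so a nonzero supertrace requires $d$ even and an alternation over $d\ge4$ indices. By the symmetry of $L$ and the Bianchi identity, no tensor of weight three admits one.

Consider the difference between the true and the claimed integrands. Its terms are of the following types.

**(a) No tangential derivative, $W_{ab}$ or $R^Y$.** The data of §3 realize all the jets involved. So these terms vanish.

**(b) $W_{ab}$ and one potential, or one tangential derivative and two potentials.** Tensor $V$ with $\mathbb C^l$, and take arbitrary Hermitian $l\times l$ matrices $\varrho_a$ in §3.4. This detects the terms containing $W_{ab}$.

In components, the other terms have the form $fc^a_{IJ}\operatorname{tr}(X^IX^J_{:a})$, together with terms containing $f_{:a}$. On the data of §3.4 the former equal $ifc^a_{IJ}\operatorname{tr}(\varrho_a[X^J,X^I])$. So the antisymmetric part of $c^a_{IJ}$ vanishes. After integration by parts, only terms containing $f_{:a}$ remain.

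**(c) $R^Y$ and one potential.** The only such terms are $f\,\mathrm{scal}_Y\operatorname{tr}p$ and $f\,\mathrm{scal}_Y\operatorname{tr}q$. Take a product collar with $u=v=0$ and constant scalars $p,q$. The part of $G$ linear in $(p,q)$ is $\Phi(|D|)$, where $\Phi=p\zeta+q\tau/r$.

The second heat coefficient of $D^2$ is $\mathcal E(0)$. So the weight-three contribution is
$$\mathsf M\Big(-\frac{\Phi_r}{2r}\Big)\operatorname{tr}\mathcal E(0)=\frac{d-2}2(\mathsf b_1p+\mathsf b_0q)\operatorname{tr}\mathcal E(0).$$
This agrees with $\mathcal I_2$.

**(d) One potential, one tangential derivative, and one $L$ or normal derivative.** By parity these terms are built from $\operatorname{str}(\nu_aX)=-\operatorname{tr}(\gamma_aX)$, where $X$ is a jet of $u$ or $v$. Passing to the conjugate bundle shows that their coefficients can be taken real.

Take $f$ real, $p=q=0$, and $u,v$ self-adjoint. Then $a_4^\eta$ is real, while these terms are imaginary. The only other terms linear in $(u,v)$ have the form $\operatorname{tr}(\gamma_aXW_{ma})$ and are real. So the terms of type (d) integrate to zero. By complex linearity this holds for all $u,v$.

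**(e) One potential and two tangential derivatives.** After integration by parts these are $f_{:aa}\operatorname{tr}p$ and $f_{:aa}\operatorname{tr}q$.

This proves Theorem A when $f|_Y$ is locally constant, for all $m\ge4$. It remains to determine the terms with $f_{:a}$ in (b), and the terms in (e).

### 4.2 Tangential derivatives of $f$

Let $m\ge5$. It suffices to take a flat product collar with trivial connection, and with $f$ and the potentials independent of $x$. Write $\mathcal T_3=i(4\pi)^{-d/2}\mathcal M$. Since $d>3$, $\mathcal M$ is a trace. The case $f=1$ gives $\mathcal M(G)=\int_Y\mathcal I$ for arbitrary data.

Multiply the metric by $e^{2f}$ and the potentials by $e^{-f}$. After conjugation by $e^{df/2}$, the new operators are $e^{-f}P$ and $e^{-f/2}Ae^{-f/2}$. To first order, $\epsilon$ changes by $\delta\epsilon$, and $\sigma$ changes by the variation $\delta\sigma$ induced by $\delta A=-A\circ f$. Hence
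$$2\mathcal M(N^{-1}\delta\epsilon)=\delta\!\int_Y\mathcal I-2\mathcal M(N^{-1}\delta\sigma).\tag{15}$$

**The first term of (15).** The connection changes by $\frac14[\gamma(\operatorname{grad}f),\gamma_i]$. Apart from overall scaling, the usual conformal transformation laws give
$$\delta\mathcal E(X)=\tfrac i4[F,X^\natural]+\tfrac{d-1}6f_{:aa},\qquad\delta\mathcal K=-\tfrac i{8d}[F,w^\natural],$$
$$\delta u'=-\tfrac i2\theta[F,p],\qquad\delta h'=-\tfrac1df_{:aa},\qquad\delta\operatorname{tr}p''=f_{:a}\operatorname{tr}p_{:a}.$$
So $\delta\int\mathcal I$ is the integral of $(d-3)f\mathcal I$, plus the $p$-terms of $\mathcal J_2$, plus
$$\tfrac{i\mathsf b_0}8\operatorname{tr}q\big[F,v^\natural+(d-3)(u^\natural+\tfrac1dw^\natural)\big]+\Big(\tfrac{(d-1)(d-2)\mathsf b_0}{12}-\tfrac{\beta_1}d\Big)f_{:aa}\operatorname{tr}q.\tag{16}$$

**The second term of (15).** Put $|A|=\sigma A$, $R=|D+u|$ and $X_o=\frac12(X-\sigma X\sigma)$. The operator $f_o$ has order $-1$ and leading symbol $-\frac i{4r}[\nu,F]$.

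Differentiating $\sigma^2=1$ and $[A,\sigma]=0$ shows that $\delta\sigma$ anticommutes with $\sigma$, and that
$$|A|\circ\delta\sigma=-A\circ f_o=-\tfrac12\sigma[|A|,f_o].$$
So $\delta\sigma$ has order $-2$, and it equals $-|A|^{-1}\circ(A\circ f_o)$ modulo order $-4$.

We therefore need $2N^{-1}=\sigma+(1+\epsilon\circ\sigma)^{-1}\epsilon_o$ only through weight one. By §3.1 it equals
$$\sigma+\tan(\varphi/2)\,\theta_o+\frac{y_B-cy_A}{1+c}\rho .$$
The part odd in $\mu$ is $\tau(R)\theta_o$. In the pairing with $\delta\sigma$ we may replace $\theta_o$ by $\theta$.

Next,
$$A\circ(\tau(R)\theta)=\tau(R)\circ q+\tfrac12[w,\tau(R)]\theta .$$
The last term enters only through its leading symbol. That symbol is odd, so it contributes zero trace. Also $|A|-R$ has leading symbol $w_1+\nu\theta q_-$, whose second summand is odd and drops out for the same reason. Write $\tau_l=\tau/r^l$. Cyclicity now gives
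$$2\mathcal M(N^{-1}\delta\sigma)=-\mathcal M\big(q\,(\tau_1(|A|)\circ f_o)\big)+\mathcal M\big(r^{-1}\tau_r\,(w_1\circ q)f_o\big).\tag{17}$$
Since $\langle\nu w_1\rangle=(w^\natural+2w)/(2d)$, the second term is
$$-\tfrac{i(d-3)\mathsf b_0}{8d}\int_Y\operatorname{tr}q[F,w^\natural+2w].$$

For the first term, put $X=[A,f]=-iF$. Then $X_o=2\sigma(|A|\circ f_o)$. The operator $\sigma(X-X_o)$ has scalar leading symbol $-if_{:a}\omega_a$. Splitting $X$ into these two parts gives, modulo order $-4$,
$$4\,\tau_1(|A|)\circ f_o=[\sigma\tau_2(|A|),X]+(\partial_r\tau_2)\,f_{:ab}\omega_a\omega_b .$$
The odd part of the degree $-3$ symbol of $\sigma\tau_2(|A|)$ is $(\partial_r\tau_2)\nu v_1+\tau_3\rho v_2$. Applying $\mathsf M\langle\cdot\rangle$ to it gives $-\frac12\mathsf b_0v^\natural$. Also $\mathsf M(\partial_r\tau_2)=-(d-1)\mathsf b_0$. So (17) is the integral of
$$\tfrac{i\mathsf b_0}8\operatorname{tr}q\big[F,v^\natural-\tfrac{d-3}d(w^\natural+2w)\big]+\tfrac{(d-1)\mathsf b_0}{4d}f_{:aa}\operatorname{tr}q.\tag{18}$$
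Subtracting (18) from (16) gives the $q$-terms of $\mathcal J_2$. With (5) and (15), this proves Theorem A. ∎

## 5. The residue at zero

We work in case (II) of §2, with $f=1$. The estimates of §2 are uniform for smooth families over $z\in[0,1]$, so expansions of $z$-derivatives may be integrated in $z$.

Suppose the symbols of $X\in\mathfrak S^0$ tend to those of operators $X_\pm$ as $\operatorname{Im}\lambda\to\pm\infty$. Then
$$\mathcal T_d(\lambda\partial_\lambda X)=\frac i{2\sqrt\pi}\operatorname{res}(X_+-X_-).\tag{19}$$
Indeed, Euler's identity gives $r^{d-1}\lambda\partial_\lambda x_d=-\partial_r(r^dx_d)$. So the radial integral equals $\lim_{r\to0}\oint e^{-\lambda^2}r^dx_d\,d\lambda$. On the upper and lower branches of the contour, $r^dx_d$ tends to the residue symbols of $X_+$ and $X_-$. The Gaussian integrates to $-\sqrt\pi$ and $+\sqrt\pi$ on these branches.

### Proof of Theorem C

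**Step 1: varying the boundary condition.** Put $\Lambda=\log(U_0^*U)$ and $U_z=U_0e^{z\Lambda}$. The principal symbol of $-i\Lambda$ has spectrum in $(-\pi,\pi)$, so every $U_z$ is well-posed.

The graph of $U_z$ is the image of the graph of $U_0$ under $e^{z\Xi}$, where $\Xi=\operatorname{diag}(-\Lambda,0)$. The range of $E$ depends only on $\lambda$, and its kernel only on $z$. Hence
$$\partial_zE=-E\,\Xi\,(1-E),\qquad\partial_\lambda E=(1-E)(\partial_\lambda C)E .$$
Lemma 2 and cyclicity for tame families give
$$\partial_z\operatorname{Tr}\big(P_{U_z}e^{-tP_{U_z}^2}\big)=-\frac1{2\pi i}\operatorname{Tr}\oint e^{-t\lambda^2}\lambda\partial_\lambda(\Xi E)\,d\lambda .$$
The integrand contains the factor $\lambda\partial_\lambda C=\delta C$, so (4) applies. The limits of $E$ are the projections onto $V^\pm$ along the graph of $U_z$:
$$E_+=\begin{pmatrix}1&-U_z^*\\0&0\end{pmatrix},\qquad E_-=\begin{pmatrix}0&0\\-U_z&1\end{pmatrix}.$$
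So (19) gives
$$\partial_za_m^\eta(1)=\frac i{2\sqrt\pi}\operatorname{res}\Lambda .$$
It remains to prove that $a_m^\eta(1)=0$ for $U=U_0$.

**Step 2: varying the operator.** Fix $U_0$. Let $P_z$ be a family of Dirac type whose principal symbol along $Y$ is independent of $z$. The domain is fixed, so
$$\partial_z\operatorname{Tr}(P_ze^{-tP_z^2})=(1+2t\partial_t)\operatorname{Tr}(\dot Pe^{-tP_z^2}).$$
Apply Lemma 2. The interior trace has an expansion in pure powers of $t$, and $1+2t\partial_t$ annihilates $t^{-1/2}$.

After integration by parts in $\lambda$, the boundary contribution to the coefficient of $t^{-1/2}$ is $\mathcal T_d(\lambda\partial_\lambda(E\dot C))$. The principal symbol of $C$ is fixed, so $\dot C$ has order $-1$ with parameter. Hence (4) applies and both limits of $E\dot C$ vanish. By (19), $a_m^\eta(1)$ is independent of $z$.

**Step 3: the product case.** Trivialize the collar by normal parallel transport. Deform the tangential metric and Clifford structure by evaluating them at $x(1-z\chi_0(x))$, where $\chi_0$ is a cutoff equal to $1$ near $0$. Then deform the terms of order zero linearly. By Step 2, we may assume that $P$ is a compatible Dirac operator equal to $\gamma_m(\partial_x+D)$ near $Y$.

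For a compatible Dirac operator, the pointwise trace of the kernel of $\tilde Pe^{-t\tilde P^2}$ has no $t^{-1/2}$ term. For even $m$ this follows from parity. For odd $m$ it is the theorem of Bismut and Freed [BF, Theorem 2.4]; see also [BG]. So the interior part of $a_m^\eta(1)$ vanishes.

The symbols of $\epsilon$ and $\sigma$ are now those of $(D+\mu\theta)(D^2+\mu^2)^{-1/2}$ and $\operatorname{sgn}D$. Conjugating $E\,\delta C$ by $\sigma$ therefore replaces $\lambda$ by $-\lambda$ in its symbol. This changes the sign of $\mathcal T_d$, but it leaves the operator trace in (4) unchanged. So the boundary part vanishes too. ∎

### Proof of Corollary D

For (1), note that $U_0$ does not involve $\psi_P$, and that $\operatorname{res}$ vanishes on operators of order less than $-d$. For real $z$, the condition $U=U_0\exp\big(iz(1+D^2)^{-d/2}\big)$ has residue equal to a nonzero real constant times $z$.

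For (2), put $A_z=D+zv$ and work modulo smoothing operators. The operator $U_0^*U_z-1$ has order $-1$, so the logarithm is given by its power series. Thus
$$\partial_z\operatorname{res}\log(U_0^*U_z)=\operatorname{res}(U_z^*\dot U_z)=\tfrac12\operatorname{res}(\theta\sigma\dot\sigma)=\tfrac12\operatorname{res}(\theta A_z^{-1}v).$$
The last equality uses $A_z=\sigma|A_z|$ and
$$\operatorname{res}\big(\theta|A_z|^{-1}\partial_z|A_z|\big)=\tfrac12\operatorname{res}\big(\theta A_z^{-2}(A_zv+vA_z)\big)=0 .$$
The degree $-d$ symbol of $A_z^{-1}$ has parity $(-1)^d$ in $\xi$. So the residue vanishes when $m$ is even.

For $d=2$, that symbol is $-z\,\nu v\nu/r^2$ in normal coordinates and a synchronous frame. Integrating over $\omega$ and $z$ gives
$$\operatorname{Res}_{s=0}\eta=-\frac i{16\pi^2}\int_Y\operatorname{str}(\nu_av\nu_av),$$
which is the stated formula.

For an example, let $M=\mathbb T^2\times[0,1]$ and let $s_1,s_2,s_3$ be the Pauli matrices. At one end take
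$$\nu_a=s_a\otimes1,\qquad\theta=s_3\otimes s_3,\qquad v=1\otimes s_1+s_3\otimes s_2,$$
and at the other end take $v=0$. At the first end $\operatorname{str}(\nu_av\nu_av)=16i$. So the residue is $\operatorname{vol}(\mathbb T^2)/\pi^2\ne0$. ∎
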